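# OPTIMAL COLLECTIVE COORDINATES FOR LUMINESCENCE IN $C_{60}$ AT ANY COUPLING

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We consider luminescence from the lowest exciton of $C_{60}$ with linear vibronic coupling, every phonon mode quantised, and no adiabatic approximation. When the lattice acts on the exciton through $d$ operators, we construct $rd$ explicit collective coordinates that give the emitting energy with error $O(dq^{2r})$. For a given gap of the reduced problem they give the strengths of all resolved lines with total error $O(\sqrt d\,q^{r})$, and the line spacings are exact. For $C_{60}$, $q\approx0.11$. The bounds are independent of the coupling strength and of the number of modes. No choice of coordinates gives a better general exponent for the energy or the state. The proof rests on a sharp bound for the isotope shift of the electronic origin.

&nbsp;

Friedman and Harigaya [1] explained the luminescence of $C_{60}$ films [2] by reducing the Su-Schrieffer-Heeger (SSH) lattice to one coordinate, which joins the dimerised ground state to the exciton polaron. They obtained equally spaced peaks, approximate intensities and an isotope effect. Later spectra resolved many more lines, which were assigned to Herzberg-Teller false origins combined with Jahn-Teller modes [3]. The purpose of this letter is to turn the collective coordinate method into a controlled approximation for the whole resolved spectrum, and to determine how many coordinates it needs.

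We describe the exciton by the Hamiltonian ($\hbar=1$)

$$H=H_e+\sum_{k=1}^n\omega_kb_k^\dagger b_k+\sum_{k=1}^nF_k(b_k+b_k^\dagger),\qquad F_k=\sum_{a=1}^dG_{ka}V_a. \tag{1}$$

Here $H_e$ is any Hermitian matrix on the exciton states, so Coulomb splittings are allowed. The $V_a$ are linearly independent traceless Hermitian matrices, which need not commute, and $G$ is real. We put $\Omega={\rm diag}(\omega_k)$ and suppose $0<\omega_-\le\omega_k\le\omega_+$, with $\kappa=\omega_+/\omega_->1$. A scalar coupling $\sum_k\omega_k\sigma_k(b_k+b_k^\dagger)$ has been removed by shifting the oscillators, which only changes $H_e$.

The model makes two approximations: 1) The lattice is harmonic in the electronic ground state. 2) The coupling within the exciton states is linear in the displacements. In the SSH model the electron occupies a threefold level and the hole a fivefold level, and the lattice acts on each by a real symmetric matrix. Hence $d\le5+14=19$. For an isolated $T_{1g}$ or $T_{2g}$ term, $d=5$.

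Several methods replace the modes in (1) by a few effective ones. There are single effective modes [4], chains of modes [5], and fits to the coupling density whose convergence is checked numerically [6]. Rigorous compression theorems are known for fermionic baths [7,8], where they can be made independent of the coupling. Trowbridge [9] places the ground-state quanta of a gapped bath in logarithmically many orbitals, at fixed ratio of coupling to bath gap, and also treats smooth boson baths. The difficulty with phonons is that their number is unbounded and grows with the coupling. We know of no earlier bound for phonons that is uniform in the coupling, nor of a determination of the best rate.

We take emission to start from a normalised ground state $\psi$ of (1), with energy $E$. The exciton is even under inversion, so only even modes enter (1), and the transition is dipole forbidden. Rather than replace the vanishing matrix element by a constant, as in [1], we use the Herzberg-Teller dipole [3]

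$$\langle D_0^i|+\sum_u\langle D_u^i|\,(b_u+b_u^\dagger),\qquad i=x,y,z .$$

The index $u$ runs over the odd modes, which start in their vacuum. The term $D_0^i$ vanishes in the free molecule and is kept for emitters with an allowed origin.

Let $|{\bf n}\rangle$ be a number state of the even modes of the ground-state lattice. The line $({\bf n},u)$ lies below the origin $E_{00}$ by $\sum_kn_k\omega_k+\omega_u$, where $u=0$ means that no odd quantum is emitted. Apart from the usual power of the photon energy, its strength is

$$I_\psi({\bf n},u)=\big\langle\psi\big|\,O_u\otimes|{\bf n}\rangle\langle{\bf n}|\,\big|\psi\big\rangle,\qquad O_u=\sum_i|D^i_u\rangle\langle D^i_u| . \tag{2}$$

The spectrum is therefore determined by the single state $\psi$.

We now choose the collective coordinates. Let $W\subset\mathbb R^n$ be a subspace of modes, with orthogonal projector $P$. Restricting $H$ to states with no quanta in $W^\perp$ gives

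$$H_W=H_e+\sum_{k,l}(P\Omega P)_{kl}b_k^\dagger b_l+\sum_k(PF)_k(b_k+b_k^\dagger). \tag{3}$$

This is a problem in $\dim W$ coordinates, and its lowest energy satisfies $E_W\ge E$. Our choice is

$$W_r={\rm span\ of\ the\ columns\ of\ }(\Omega+s_j)^{-1}G,\qquad j=0,\dots,r-1, \tag{4}$$

with $s_0=0$. It has dimension at most $rd$. The columns of $\Omega^{-1}G$ are the static polaron distortions, and they play the role of the coordinate in [1]. The others have the form familiar from variational polaron theory [10].

To fix the remaining $s_j$ we use a classical result. For $0<L\le\infty$ define the Zolotarev number

$$Z_r(L)=\inf_R\ \frac{\sup_{[\omega_-,\omega_+]}|R|}{\inf_{[-L,0]}|R|},$$

where $R$ runs over rational functions of degree at most $r$. Let $K$ and $K'$ be the complete elliptic integrals of moduli $\kappa^{-1/2}$ and $k'=(1-1/\kappa)^{1/2}$, and put

$$q=q(\kappa)=e^{-\pi K/K'}\le e^{-\pi^2/\ln(16\kappa)} .$$

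The bounds of Gonchar and of Beckermann and Townsend [11], after a Möbius transformation, read

$$q(\kappa_L)^r\le Z_r(L)\le4\,q(\kappa_L)^r,\qquad\kappa_L=\kappa\,\frac{\omega_-+L}{\omega_++L},\quad\kappa_\infty=\kappa. \tag{5}$$

For $L=\infty$ and degree $r-1$ the infimum is attained by a function $R_*$ with zeros in $(\omega_-,\omega_+)$ and simple poles at $-s_j$, where

$$s_j=\omega_-\,{\rm sc}^2\!\Big(\frac{(2j-1)K'}{2r-2},\,k'\Big),\qquad j=1,\dots,r-1 .$$

We use these values in (4). For $r=1$ we take $R_*=1$.

The errors will be measured by the kinetic energy that the lattice loses on excitation,

$$\tau=\sum_k\frac{\omega_k}{4}-\Big\langle\sum_k\frac{p_k^2}{2}\Big\rangle_\psi ,$$

where $x_k=(b_k+b_k^\dagger)/\sqrt{2\omega_k}$ and $p_k$ is its conjugate momentum. Let $N_\perp$ be the mean number of quanta of $\psi$ in $W^\perp$, and put

$$\theta=\frac{\kappa-1}{\kappa+1},\qquad\eta_r=\theta^2Z_{r-1}(\infty)^2\le16\,\theta^2q^{2r-2}.$$

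Our main result is that, for every Hamiltonian (1), every ground state $\psi$, and $W=W_r$,

$$0\le E_W-E\le\delta_r:=\max\Big\{4,\frac{\kappa+1}{2}\Big\}\eta_r\tau,\qquad N_\perp\le N_r:=\frac{\kappa+1}{4\omega_+}\,\eta_r\tau, \tag{6}$$

and that

$$0\le\tau\le\frac{d\,\omega_+}{4}. \tag{7}$$

Once (7) is inserted in (6), neither $n$, $G$, $V_a$ nor $H_e$ appears on the right. The consequence for the line strengths is (16) below.

To prove (6), let $|m\rangle$ be an orthonormal eigenbasis of $H$, with energies $E+\epsilon_m$, $\epsilon_m\ge0$. The eigenfunctions are Schwartz functions of the $x_k$, so the commutators below are legitimate. Define $f_m\in\mathbb C^n$ by $f_{mk}=\langle m|F_k|\psi\rangle$. Each $f_m$ is a combination of the columns of $G$. From $[H,b_k]=-\omega_kb_k-F_k$ we get the standard pull-through formula

$$\langle m|b_k|\psi\rangle=-y_{mk},\qquad y_m=(\Omega+\epsilon_m)^{-1}f_m. \tag{8}$$

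For any real symmetric matrix $B$ it follows that

$$\Big\langle\sum_{k,l} B_{kl}b_k^\dagger b_l\Big\rangle=\sum_m\langle y_m,By_m\rangle,\qquad\Big\langle\sum_{k,l} B_{kl}F_k(b_l+b_l^\dagger)\Big\rangle=-2\,{\rm Re}\sum_m\langle f_m,By_m\rangle .$$

Also $\langle[H,b_k^2]\rangle=0$ gives $\omega_k\langle b_k^2\rangle=-\langle F_kb_k\rangle=\sum_m(\omega_k+\epsilon_m)|y_{mk}|^2$. Substituting in $\langle p_k^2\rangle=\omega_k(\frac12+\langle b_k^\dagger b_k\rangle-{\rm Re}\langle b_k^2\rangle)$, we find

$$\tau=\frac12\sum_m\epsilon_m\|y_m\|^2\ge0. \tag{9}$$

Put $z_m=(1-P)y_m$, so that $N_\perp=\sum_m\|z_m\|^2$. Regard $H_W$ as an operator on the full space that acts trivially on the modes in $W^\perp$. Then

$$\langle H_W\rangle_\psi-E=\sum_m\Big[\langle Py_m,\Omega Py_m\rangle-\langle y_m,\Omega y_m\rangle+2\,{\rm Re}\langle f_m,z_m\rangle\Big].$$

Insert $Py_m=y_m-z_m$ and $f_m=(\Omega+\epsilon_m)y_m$. The terms ${\rm Re}\langle\Omega y_m,z_m\rangle$ cancel, and $\langle y_m,z_m\rangle=\|z_m\|^2$. Hence

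$$E_W-E\le\langle H_W\rangle_\psi-E=\sum_m\langle z_m,(\Omega+2\epsilon_m)z_m\rangle. \tag{10}$$

We estimate $z_m$ by the usual argument for rational Krylov spaces [12]. If $\epsilon_m$ equals one of the $s_j$, including $s_0=0$, then $z_m=0$. Otherwise set

$$\bar\omega=\frac{2\omega_-\omega_+}{\omega_-+\omega_+},\qquad R(\omega)=\frac{\omega-\bar\omega}{\omega}R_*(\omega),\qquad h(\omega)=\frac{1-R(\omega)/R(-\epsilon_m)}{\omega+\epsilon_m}.$$

The function $h$ vanishes at infinity and has only simple poles, at the points $-s_j$. So $h(\Omega)f_m$ lies in the complex span of $W_r$, and

$$\|z_m\|\le\|y_m-h(\Omega)f_m\|=\frac{\|R(\Omega)y_m\|}{|R(-\epsilon_m)|}.$$

Since $|\omega-\bar\omega|/\omega\le\theta$ on $[\omega_-,\omega_+]$, this gives

$$\|z_m\|^2\le\eta_r\,\frac{\epsilon_m^2}{(\epsilon_m+\bar\omega)^2}\,\|y_m\|^2. \tag{11}$$

For $\epsilon\ge0$ we have

$$\frac{\epsilon}{(\epsilon+\bar\omega)^2}\le\frac1{4\bar\omega},\qquad\frac{\epsilon(\omega_++2\epsilon)}{(\epsilon+\bar\omega)^2}\le\max\Big\{2,\frac{\omega_+}{2\bar\omega}\Big\},\qquad\frac{\omega_+}{2\bar\omega}=\frac{\kappa+1}4 .$$

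Summing (11) over $m$ and using (9) proves the bound on $N_\perp$. It also bounds the right side of (10) by $\delta_r$, which completes the proof of (6).

The choice $s_0=0$ is essential. It makes (11) vanish at $\epsilon_m=0$, so the large static displacement of a strongly coupled polaron drops out. Without it, (11) would give a bound proportional to the total phonon number.

The quantity $\tau$ is an isotope shift. If all nuclear masses are multiplied by $\mu$, the kinetic energy is divided by $\mu$ and the potential is unchanged. Applying the Hellmann-Feynman theorem to both electronic states gives

$$\frac{dE_{00}}{d\ln\mu}=\tau \tag{12}$$

wherever the derivative exists. Thus (6) bounds the error of the method by the isotope shift of the origin.

We prove (7) from the Thomas-Reiche-Kuhn sum rule, by an argument in the spirit of infrared bounds [13]. Let $X_m$ be the vector with components $\langle m|x_k|\psi\rangle$, and let $\Phi_m=(2\Omega)^{1/2}f_m$. We have $[H,x_k]=-ip_k$ and $[H,[H,x_k]]=\omega_k^2x_k+\sqrt{2\omega_k}F_k$. Together with $[x_l,[H,x_k]]=\delta_{kl}$ and $[F_l,[H,x_k]]=0$, these give

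$$(\epsilon_m^2-\Omega^2)X_m=\Phi_m,\qquad2\sum_m\epsilon_m{\rm Re}\,X_mX_m^\dagger=1,\qquad\sum_m\epsilon_m{\rm Re}\,X_m\Phi_m^\dagger=0, \tag{13}$$

where Re is taken entry by entry. For real $\nu\ne0$ put $A=\nu^2+\Omega^2$ and $\Lambda_m=\nu^2+\epsilon_m^2$, and define

$$\chi=2\sum_m\frac{\epsilon_m}{\Lambda_m}{\rm Re}\,X_mX_m^\dagger,\qquad S=2\sum_m\frac{\epsilon_m}{\Lambda_m}{\rm Re}\,\Phi_m\Phi_m^\dagger .$$

The second relation in (13) implies $\chi\le\nu^{-2}$. The matrix $S$ is positive semidefinite. Its range lies in that of $\Omega^{1/2}G$, so its rank is at most $d$.

The first relation in (13) says $AX_m=\Lambda_mX_m-\Phi_m$. Therefore

$$A\chi A-S=2\sum_m\epsilon_m{\rm Re}\big[\Lambda_mX_mX_m^\dagger-\Phi_mX_m^\dagger-X_m\Phi_m^\dagger\big]=2\sum_m\epsilon_m{\rm Re}\big[AX_mX_m^\dagger-X_m\Phi_m^\dagger\big]=A .$$

It follows that

$$0\le\nu^2A^{-1}SA^{-1}=\nu^2\chi-\nu^2A^{-1}\le\Omega^2A^{-1}\le\frac{\omega_+^2}{\nu^2+\omega_+^2}.$$

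The trace of a positive matrix of rank at most $d$ is at most $d$ times its norm, so

$$\sum_{m,k}\frac{4\epsilon_m\omega_k|f_{mk}|^2\,\nu^2}{(\nu^2+\epsilon_m^2)(\nu^2+\omega_k^2)^2}\le\frac{d\,\omega_+^2}{\nu^2+\omega_+^2}. \tag{14}$$

Integrate over the real line, using

$$\int_{-\infty}^\infty\frac{\nu^2\,d\nu}{(\nu^2+\epsilon^2)(\nu^2+\omega^2)^2}=\frac{\pi}{2\omega(\omega+\epsilon)^2}.$$

By (9) the left side of (14) becomes $4\pi\tau$, while the right side becomes $\pi d\omega_+$. This proves (7).

The constant in (7) cannot be lowered. Consider one mode of frequency $\omega=\omega_+$ coupled to two levels, with Pauli matrices $\sigma^x,\sigma^z$ and Hamiltonian

$$\tfrac12p^2+\tfrac12\omega^2x^2+\Gamma\sigma^z+\omega\sqrt\Gamma\,x\,\sigma^x+\Gamma .$$

Its lower adiabatic potential lies between $0$ and $\omega^4x^4/8\Gamma$, so $\langle p^2\rangle/2$ is at most the ground energy. As a trial state take a smooth normalised function $\zeta(x)$ of compact support times the lower electronic eigenvector. That eigenvector has derivative $O(\Gamma^{-1/2})$, so the trial energy tends to $\|\zeta'\|^2/2$ as $\Gamma\to\infty$. This limit can be made arbitrarily small. Hence $\tau\to\omega_+/4$, and $d$ independent copies saturate (7).

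All phonon frequencies scale as $\mu^{-1/2}$, as predicted in [1]. Integrating (12) with (7) adds a prediction for the origin itself. For $\mu\ge1$,

$$0\le E_{00}(\mu)-E_{00}(1)\le\frac{d\,\omega_+}{2}\big(1-\mu^{-1/2}\big). \tag{15}$$

Linear vibronic coupling can therefore only move the origin to the blue when $C^{12}$ is replaced by $C^{13}$. Quadratic coupling, which (1) omits, may add a shift of either sign.

We now come to the line strengths. Let $\Delta$ be the gap above the lowest level of the reduced Hamiltonian (3), a number supplied by the reduced calculation itself. Let $\Pi_1$ project on that level and $\Pi_2$ on the vacuum of $W_r^\perp$. These projectors commute, and $1-\Pi_1\le(H_W-E_W)/\Delta$. We showed above that $\langle H_W\rangle_\psi\le E+\delta_r\le E_W+\delta_r$. Hence

$$1-\|\Pi_1\Pi_2\psi\|^2\le\langle1-\Pi_1\rangle+\langle1-\Pi_2\rangle\le\frac{\delta_r}{\Delta}+N_r .$$

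So there is a normalised ground state $\varphi$ of (3), with all other modes empty, for which $1-|\langle\varphi|\psi\rangle|^2\le\delta_r/\Delta+N_r$.

The operators in (2) are positive, and their sum has norm $I_{\max}=\|\sum_uO_u\|$. The trace norm of $|\psi\rangle\langle\psi|-|\varphi\rangle\langle\varphi|$ is $2(1-|\langle\varphi|\psi\rangle|^2)^{1/2}$. We conclude that

$$\sum_{{\bf n},u}\big|I_\psi({\bf n},u)-I_\varphi({\bf n},u)\big|\le2I_{\max}\sqrt{\frac{\delta_r}{\Delta}+N_r}\,. \tag{16}$$

The sum includes every fundamental, overtone and combination line, with no broadening.

For an irreducible orbital term, $\sum_uO_u$ is a scalar and $I_{\max}$ is the total strength. The space $W_r$ is invariant under the point group. If the lowest level of (3) is a single symmetry multiplet, Schur's lemma shows that the total strength at each photon energy is the same for all its states, so the choice of $\varphi$ is immaterial. If tunnelling makes $\Delta$ small, the same proof works with any $w>0$ in place of $\Delta$, with $\varphi$ in the span of the reduced levels below $E_W+w$.

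The state $\varphi$ must be expanded in the true phonon states, not in the levels of the collective oscillators. Let the columns of $U$ be an orthonormal basis of $W_r$, put $c=U^Tb$, and let $\Psi(v)=\langle0|e^{v\cdot c}|\varphi\rangle$. This is a function of at most $rd$ variables with values in the exciton states. Undoing the shift by $\sigma$ gives

$$\sum_{\bf n}\langle{\bf n}|\varphi\rangle\prod_k\frac{t_k^{n_k}}{\sqrt{n_k!}}=e^{-\sigma\cdot\sigma/2-\sigma\cdot t}\;\Psi\big(U^T(t+\sigma)\big). \tag{17}$$

All the amplitudes needed in (2) are Taylor coefficients of (17). Each line thus appears at its true distance from the origin, in place of the single spacing of 0.21 eV found in [1].

For a $T_{1g}$ or $T_{2g}$ exciton of $C_{60}$ we have $d=5$, and the eight $H_g$ modes supply 40 coordinates. We take $\omega_-=264\ {\rm cm}^{-1}$ and $\omega_+=1584\ {\rm cm}^{-1}$. Then $\kappa=6$, $\theta=5/7$, $q<0.1102$ and $\tau\le1980\ {\rm cm}^{-1}$. Substitution in (6) gives the following upper bounds, valid at every coupling.

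| $r$ | coordinates | $\delta_r\ ({\rm cm}^{-1})$ | $N_r$ |
|---|---|---|---|
| 3 | 15 | 9.6 | $2.7\times10^{-3}$ |
| 4 | 20 | 0.12 | $3.2\times10^{-5}$ |
| 5 | 25 | 0.0015 | $3.9\times10^{-7}$ |

If the reduced calculation finds $\Delta\ge100\ {\rm cm}^{-1}$, then for $r=5$ the errors of all lines add up to less than one percent of the total strength.

These bounds improve when the classical Jahn-Teller energy $E_{JT}$ is known. For five orthonormal traceless symmetric $3\times3$ matrices, $\sum_aV_a^2=5/3$, while $\sum_a\langle V_a\rangle^2=2/3$ in any real state. Hence $\sum_kF_k^2/\omega_k=5E_{JT}/2$. Using $\epsilon/(\epsilon+\omega)^2\le1/4\omega$ in (9) gives $\tau\le5E_{JT}/16$. For $E_{JT}\le0.1$ eV the tabulated errors fall by more than a factor of seven. By (12), the $C^{13}$ shift of the origin lies between $0$ and $0.026E_{JT}$.

For the full fifteenfold exciton of the free molecule, $19r$ soon exceeds the number of coupled modes, and little is saved. The gain is largest for a molecule in a solid, or for a colour centre, where $n$ is macroscopic. Our bounds do not involve $n$, and for a given accuracy $r$ grows only polylogarithmically with $\kappa$.

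It remains to show that no better coordinates exist. For each $\kappa>1$ there is a constant $c(\kappa)>0$ with the following property. For all $r,d\ge1$ there is a Hamiltonian (1) with $\tau>0$ such that *every* subspace $W$ of dimension at most $rd$ has

$$E_W-E\ge c(\kappa)\,\frac{q^{2r}}{r^4}\,\tau,\qquad N_\perp\ge c(\kappa)\,\frac{q^{2r}}{r^5}\,\frac{\tau}{\omega_+}. \tag{18}$$

The factors multiplying $\tau$ in (6) are thus optimal up to powers of $r$, even if $W$ is chosen with full knowledge of $\psi$.

The example is built by the maximal volume method [14]. Put $L=r\omega_+$ and consider square matrices

$$C_{kj}=\frac{\omega_-+e_j}{\omega_k+e_j}\in[1/\kappa,1],\qquad\omega_k\in[\omega_-,\omega_+],\quad e_j\in(0,L).$$

Let $D_r>0$ be the supremum of $|\det C|$ over such matrices of size $r$. By Cauchy's determinant formula, bordering a nonsingular one with a new pair $(\omega,e)$ multiplies $|\det C|$ by

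$$\frac{\omega_-+e}{\omega+e}\left|\frac{Q(\omega)}{Q(-e)}\right|,\qquad Q(x)=\prod_{j=1}^r\frac{x-\omega_j}{x+e_j}.$$

The supremum of this factor is at least $Z_r(L)/\kappa$, so $D_{r+1}\ge D_rZ_r(L)/\kappa$.

Choose $C$ of size $r+1$ with $|\det C|\ge D_{r+1}/2$. By Cramer's rule the entries of $C^{-1}$ are at most $2\kappa/Z_r(L)$ in modulus. The least singular value $\gamma$ of $C$ therefore satisfies

$$\gamma\ge\frac{Z_r(L)}{2\kappa(r+1)}\ge c'(\kappa)\,\frac{q^r}{r}. \tag{19}$$

The last step uses (5). Indeed $(\kappa+1)/2\le\kappa_L\le\kappa$ and $\kappa-\kappa_L\le\kappa/(r+1)$, and $\ln q$ is smooth on that interval.

Now take $r+1$ modes with these frequencies $\omega_k$, an electronic level $|0\rangle$ of energy zero, and $r+1$ levels $|j\rangle$ of energies $e_j$. Couple them by

$$F_k=\lambda\sum_j\sqrt{\omega_-+e_j}\,\big(|j\rangle\langle0|+|0\rangle\langle j|\big),$$

and take $d$ independent copies of this system. Let $\tilde C$ be the direct sum of $d$ copies of $C$, and let $\tilde C_j$ be its columns, with the corresponding energies $e_j$.

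The unperturbed ground state is nondegenerate, and its gap has a lower bound independent of $W$. Perturbation theory in $\lambda$ therefore has remainders uniform in $W$. Together with (8) and (9) it gives

$$E_W-E=\lambda^2\sum_j\min_{v\in W}\frac{\langle\tilde C_j-v,(\Omega+e_j)(\tilde C_j-v)\rangle}{\omega_-+e_j}+o(\lambda^2),$$

$$N_\perp=\lambda^2\sum_j\frac{\|(1-P)\tilde C_j\|^2}{\omega_-+e_j}+o(\lambda^2),\qquad\tau=\frac{\lambda^2}2\sum_j\frac{e_j\|\tilde C_j\|^2}{\omega_-+e_j}+o(\lambda^2).$$

Since $1-P$ has rank at least $d$, we have $\sum_j\|(1-P)\tilde C_j\|^2\ge d\gamma^2$. Also $\sum_j\|\tilde C_j\|^2\le d(r+1)^2$ and $\omega_-+e_j\le(r+1)\omega_+$. Up to terms $o(\lambda^2)$, therefore,

$$E_W-E\ge\lambda^2d\gamma^2,\qquad N_\perp\ge\frac{\lambda^2d\gamma^2}{(r+1)\omega_+},\qquad\tau\le\tfrac12\lambda^2d(r+1)^2 .$$

Taking $\lambda$ small and inserting (19) proves (18).

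Our results do not extend to the absorption spectrum, which involves the excited vibronic levels of (1). They also leave the reduced Hamiltonian (3) to be diagonalised for given coupling constants. We have not done this, and we make no fit to a measured spectrum.

We have shown that the collective coordinate method, with the coordinates (4), converges exponentially to the exact nonadiabatic luminescence of the linear vibronic model. The errors in the energy and in the number of omitted quanta are bounded independently of the coupling and of the size of the lattice. For $C_{60}$ each further set of coordinates reduces these bounds by a factor of about eighty, and for general couplings this rate is optimal. The model also predicts a blue isotope shift of the origin, with the sharp limit (15).
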